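\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\begin{center}
{\Large\bf Global fluctuations for 1D log-gas dynamics\\[1mm] by an energy estimate}

\vspace{3mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
We give a short proof of Unterberger's theorem on the Gaussian fluctuations of the
empirical measure of the particle system
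\[
d\lambda^i_t=\frac{1}{\sqrt N}\,dW^i_t-V'(\lambda^i_t)\,dt
+\frac{\beta}{2N}\sum_{j\ne i}\frac{dt}{\lambda^i_t-\lambda^j_t},\qquad i=1,\dots,N,
\]
where $\beta\ge1$ and $V$ is convex. Two integrations by parts show that the linearized
interaction is dissipative in Sobolev norms, around an arbitrary probability measure. The
fluctuations are then bounded by applying It\^o's formula to their squared $H_{-2}$-norm,
and the same inequality solves the evolution equation for test functions. The argument
needs only $V\in C^8$ instead of $C^{11}$, and gives convergence in $C([0,T],H_{-3})$
instead of $C([0,T],H_{-14})$. We also spell out a necessary condition on the initial
fluctuations which is implicit in the original statement.
\end{quote}

\noindent{\bf Keywords:} Dyson's Brownian motion, log-gas, hydrodynamic fluctuations,
energy estimate

\smallskip
\noindent{\bf Mathematics Subject Classification:} 60B20; 60F05; 60J60; 60K35

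\tableofcontents

\section{Introduction and statement of main results}

\subsection{Introduction}

Fix $\beta\ge1$, a convex potential $V$ and a time horizon $T>0$. Given independent
Brownian motions $W^1,\dots,W^N$, and initial positions independent of them, consider
\begin{equation}\label{eq:SDE}
d\lambda^i_t=\frac{1}{\sqrt N}\,dW^i_t-V'(\lambda^i_t)\,dt
+\frac{\beta}{2N}\sum_{j\ne i}\frac{dt}{\lambda^i_t-\lambda^j_t},\qquad i=1,\dots,N.
\end{equation}
The empirical measure $X^N_t:=\frac1N\sum_i\delta_{\lambda^i_t}$ has a deterministic limit
$X_t$. Our subject is the \emph{fluctuation process}
\[ Y^N_t:=N(X^N_t-X_t). \]

The system goes back to Dyson \cite{Dys}. Its law of large numbers was proved by Rogers and
Shi \cite{RogShi} and C\'epa and L\'epingle \cite{CepLep} for quadratic $V$, and by Li, Li
and Xie \cite{LiLiXie} for general $V$. At equilibrium, Gaussian fluctuations are due to
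Johansson \cite{Joh}. The dynamical central limit theorem was obtained by Israelsson
\cite{Isr} for quadratic $V$, and Bender \cite{Ben} computed the mean and the covariance.
Unterberger \cite{Unt} extended it to convex $V\in C^{11}$, and studied the covariance in
\cite{Unt2}. His proof is the only one we know for this statement. Huang and Landon
\cite{HuaLan} treat general potentials by complex characteristics and quasi-analytic
extensions, and obtain rigidity and a mesoscopic central limit theorem for short times. The
results of \cite{WZZ,DGR} on singular interactions concern a different scaling, where the
empirical measure fluctuates at order $N^{-1/2}$.

\medskip
The hard part of the theorem is to bound $Y^N$ uniformly in $N$. The drift of
$\la Y^N,f\ra$ contains a term $\la Y^N,Lf\ra$, where the operator $L$ loses derivatives and
depends on $X^N$. In \cite{Isr,Unt} this term is removed by letting $f$ evolve backwards in
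time under $L$. For non-quadratic $V$, the evolution is controlled in \cite{Unt} by
decomposing $f$ into Stieltjes kernels, splitting $L$ into transport and non-local operators
on a complex strip, and expanding the propagator to second order. The resulting test
function is not adapted, so the stochastic integral needs a further argument.

\medskip
We differentiate a norm of $Y^N$ instead. The interaction part of $L$ is an average, over
$y$, of the operators
\begin{equation}\label{eq:D}
D_yf(x):=\frac{f'(x)-f'(y)}{x-y}=\int_0^1f''\big(y+\theta(x-y)\big)\,d\theta ,
\end{equation}
and each of these satisfies the elementary identity
\begin{equation}\label{eq:key}
\int (D_yf)^{(j)}f^{(j)}\,dx=-\Big(j-\frac12\Big)\int\big((D_yf)^{(j-1)}\big)^2dx,
\qquad j\ge1 .
\end{equation}
The sign survives averaging against any positive measure, however rough or random. So
$\|Y^N_t\|^2_{H_{-2}}$ obeys a Gronwall inequality. The Stieltjes transform appears only to
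read the hypothesis at time $0$.

We have not found this use of \eqref{eq:key} in the literature. The surrounding ideas are
known. The form \eqref{eq:Ito} of It\^o's formula and the identification of the limit by
backward test functions come from \cite{Isr,Unt}. There, and in \cite{HuaLan}, positivity of
the measure is exploited through the inequality
$|M'(z)|\le \operatorname{Im}M(z)/\operatorname{Im}z$ for its Stieltjes transform $M$.
Estimating fluctuations in Sobolev spaces of negative order is classical for smooth
interactions, see Fernandez and M\'el\'eard \cite{FerMel}. Differentiating a quadratic form
in $X^N-X$ is also the principle of the modulated energy method \cite{Ser}, which uses the
interaction energy itself.

\subsection{Notations and basic facts}

We write $\hat f(\xi)=\int e^{-\II\xi x}f(x)\,dx$. For $k\in\Z$, $H_k$ is the real Sobolev
space with norm $\|f\|_k^2=\frac1{2\pi}\int(1+\xi^2)^k|\hat f(\xi)|^2d\xi$. For $k\ge0$ its
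dual is $H_{-k}$, and its scalar product is
\[ (f,g)_k=\sum_{j=0}^k\binom kj\int f^{(j)}g^{(j)}\,dx . \]
The filtration generated by the initial positions and the Brownian motions is
$(\mathcal F^N_t)$. Constants $C,c>0$ do not depend on $N$.

As in \cite{Unt}, the following two facts, which define $Y^N$, are part of the setting; see
\cite{LiLiXie} and \cite[Section 2]{HuaLan}. First, \eqref{eq:SDE} has a global strong
solution, and the particles are distinct at all positive times. Second, under the
assumptions of \S\ref{sec:main}, $X^N_t$ converges in probability to $X_t$, where $(X_t)$ is
a deterministic, weakly continuous path of probability measures satisfying
\begin{equation}\label{eq:MV}
\frac d{dt}\la X_t,f\ra=-\la X_t,V'f'\ra+\frac\beta4\iint D_yf(x)\,X_t(dx)X_t(dy),
\qquad f\in C^2_c .
\end{equation}
Lemma \ref{lem:support} shows that the $X_t$, $t\le T$, are supported in a fixed compact
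set, so \eqref{eq:MV} extends to all $f\in C^2$. Since $x\mapsto\delta_x$ is bounded and
continuous in $H_{-3}$, the paths of $Y^N$ belong to $C([0,T],H_{-3})$.

For a probability measure $\mu$, set
\begin{equation}\label{eq:L}
\mathcal L^\mu f:=-V'f'+\frac\beta2\int D_yf\,\mu(dy),\qquad
\gamma:=\frac12\Big(1-\frac\beta2\Big),\qquad \mu_t:=\frac{X^N_t+X_t}2 .
\end{equation}
Apply It\^o's formula to $\sum_if(\lambda^i_t)$, symmetrize the double sum, add and subtract
its diagonal, and subtract $N$ times \eqref{eq:MV}. Since $D_yf(x)$ is symmetric in $x$ and
$y$, this gives
\begin{equation}\label{eq:Ito}
d\la Y^N_t,f\ra=\Big(\la Y^N_t,\mathcal L^{\mu_t}f\ra+\gamma\la X^N_t,f''\ra\Big)dt
+\frac1{\sqrt N}\sum_if'(\lambda^i_t)\,dW^i_t .
\end{equation}
The last term has bracket $\la X^N_t,(f')^2\ra\,dt$. If $f$ is a $C^{1,2}$ function of
$(t,x)$, one adds $\la Y^N_t,\partial_tf\ra\,dt$. (If some initial positions coincide, It\^o's
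formula is always applied from a time $\eps>0$, and $\eps\to0$.) The \emph{asymptotic
equation} for test functions is
\begin{equation}\label{eq:asym}
\frac{\partial f_t}{\partial t}(x)=V'(x)f'_t(x)
-\frac\beta2\int\frac{f'_t(x)-f'_t(y)}{x-y}\,X_t(dy)=-\mathcal L^{X_t}f_t(x).
\end{equation}
We let $\mm(ds,dy):=ds\,X_s(dy)$, a finite measure on $[0,T]\times\R$.

\subsection{Main result and outline of the article}\label{sec:main}

{\bf Assumptions on $V$.} \emph{The potential $V$ is convex and of class $C^8$.}

\medskip\noindent
{\bf Assumptions on the initial measure.} These are the assumptions of \cite{Unt}.
{\em
\begin{itemize}
\item[(i)] For some $R_0,C_0,c_0>0$, the event
$\Omega_0:=\{\max_i|\lambda^i_0|\le R_0\}$ has probability at least $1-C_0e^{-c_0N}$.
\item[(ii)] $X^N_0$ converges in law to a deterministic probability measure $X_0$.
\item[(iii)] $\E\,|\la Y^N_0,\frac1{\cdot-z}\ra|^2\le C\,|\operatorname{Im}z|^{-2}$ for all
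$N$ and all $z\in\C\setminus\R$.
\end{itemize}}

\noindent{\bf Main Theorem.}
{\em
\begin{enumerate}
\item The sequence $(Y^N)$ is tight in $C([0,T],H_{-3})$. The law of a limit point $Y$ is
determined by the law of $Y_0$, and $Y$ is a Gaussian process if $Y_0$ is Gaussian. In
particular, if $Y^N_0$ converges in law in $H_{-14}$ to a Gaussian (for instance
deterministic) limit, then $Y^N$ converges weakly to a Gaussian process in
$C([0,T],H_{-3})$, and hence in $C([0,T],H_{-14})$.

\item Let $f_T\in H_2^{\loc}$, for instance $f_T\in C^2_c$. Then \eqref{eq:asym} has a unique
solution $f\in C([0,T],H^{\loc}_2)$ with this terminal condition. The derivative $f''_s(y)$
exists $\mm$-almost everywhere and belongs to $L^2(\mm)$. Let $Y$ be any limit point,
$(\mathcal F_t)$ its natural filtration, and $t\le T$. Then $Y_t$ is almost surely a
compactly supported element of $H_{-2}$, and
\begin{equation}\label{eq:Gauss}
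\E\big[e^{\II\la Y_T,f_T\ra}\,\big|\,\mathcal F_t\big]=e^{\II\la Y_t,f_t\ra}
\exp\Big(\frac12\int_t^T\Big[\II\Big(1-\frac\beta2\Big)\la X_s,f''_s\ra
-\la X_s,(f'_s)^2\ra\Big]ds\Big).
\end{equation}
If $Y$ and $\mathcal F_t$ are replaced by $Y^N$ and $\mathcal F^N_t$, the difference of the two
sides tends to $0$ in $L^1(\PP)$.
\end{enumerate}}

\noindent{\bf Remark.} The convergence of $Y^N_0$ to a Gaussian limit is an explicit
hypothesis in \cite[Theorem 2.3]{Ben}, but is not listed in \cite{Unt}. It is necessary,
being the conclusion at time $0$, and it does not follow from (i)--(iii). Indeed, let $X_0$
be uniform on $[0,1]$ and $\lambda^i_0=(i-\theta)/N$ with $\theta\in\{0,1\}$. Then
$|\la Y^N_0,f\ra|\le\int|f'|$, so (i)--(iii) hold. For fixed $\theta$,
$Y^N_0\to(\frac12-\theta)(\delta_1-\delta_0)$. If $\theta$ is the parity of $N$ there is no
limit, and if $\theta$ is a fair coin the limit is not Gaussian. Thus part 1 gives the
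conclusion of \cite{Unt} in every case in which it is true.

\medskip\noindent\emph{Localization.} Let
\begin{equation}\label{eq:R}
\kappa:=3\beta+|V'(0)|,\qquad R:=R_0+1+\kappa T+\sqrt{T+1}.
\end{equation}
On $\Omega_0$, let $\tau$ be the first time at which some $|\lambda^i_t|$ reaches $R$. Outside
$\Omega_0$, let $\tau=0$. Lemma \ref{lem:support}, whose proof is independent of the rest,
states that
\begin{equation}\label{eq:tau}
\PP[\tau\le T]\le Ce^{-cN},\qquad \operatorname{supp}X_t\subset[-R,R]\quad(t\le T).
\end{equation}
Let $I_r:=\{|x|<r+\kappa T+2\}$, and fix $v\in C^7_c$ equal to $V'$ on $I_{R+1}$. We write
$L^\mu$ for the operator $\mathcal L^\mu$ with $V'$ replaced by $v$, and $L_s:=L^{X_s}$. Up to time
$\tau\wedge T$, formula \eqref{eq:Ito} holds with $L^{\mu_t}$ in place of $\mathcal L^{\mu_t}$.

\medskip\noindent\emph{Outline.} Section \ref{sec:gen} proves the dissipativity of $L^\mu$ and
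solves the cut-off version of \eqref{eq:asym}. Section \ref{sec:gauss} deduces the bound
$\E\|Y^N_t\|_{-2}^2\le C$ and the Main Theorem. Section \ref{sec:support} proves
\eqref{eq:tau}. The appendix removes the cut-off from the asymptotic equation.

\section{Dissipativity of the generators}\label{sec:gen}

\subsection{The energy inequality}

By \eqref{eq:D} and Minkowski's inequality,
\[
\|(D_yf)^{(j)}\|_0\le\int_0^1\theta^{j-1/2}d\theta\;\|f^{(j+2)}\|_0\le2\|f^{(j+2)}\|_0,
\qquad j\ge0 .
\]
So $D_y$ is bounded from $H_{k+2}$ to $H_k$. It is conjugate to $D_0$ by a translation, hence
strongly continuous in $y$. It follows that, uniformly over probability measures $\mu$,
\begin{equation}\label{eq:bounded}
\|L^\mu f\|_k\le C\|f\|_{k+2}\quad(0\le k\le7),\qquad
\|L^\mu f\|_\infty\le C(\|f'\|_\infty+\|f''\|_\infty),
\end{equation}
and that $s\mapsto L_s$ is strongly continuous from $H_{k+2}$ to $H_k$.

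Every $q\in H_1$ is continuous and satisfies $q(y)^2\le\frac12\|q\|_1^2$. Therefore, if
$f\in H_2$ and $D_yf\in H_1$, then $f'$ is differentiable at $y$ and
\begin{equation}\label{eq:trace}
f''(y)^2\le\tfrac12\|D_yf\|_1^2 .
\end{equation}

\begin{Lemma}[energy inequality]\label{lem:energy}
There is a constant $C$ such that, for $2\le k\le7$, $f\in H_{k+2}$ and every probability
measure $\mu$,
\begin{equation}\label{eq:energy}
(L^\mu f,f)_k\le C\|f\|_k^2-\frac\beta4\int\|D_yf\|_1^2\,\mu(dy).
\end{equation}
\end{Lemma}

\begin{proof}
Let $q=D_yf$, $1\le j\le k$ and $p=q^{(j-1)}\in H_1$. Differentiating
$f'(x)=f'(y)+(x-y)q(x)$ $j$ times gives $f^{(j+1)}=(x-y)p'+jp$. Hence
\[
\int q^{(j)}f^{(j)}=-\int p\,f^{(j+1)}=-\int(x-y)pp'-j\int p^2=-\Big(j-\frac12\Big)\int p^2,
\]
which is \eqref{eq:key}. There is no boundary term in the last step, because $p\in L^2$
forces $(x-y)p^2\to0$ along sequences tending to $\pm\infty$. Since
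$\binom kj(j-\frac12)\ge\frac k2\binom{k-1}{j-1}$, summing over $j$ gives
\[
(q,f)_k\le\|q\|_0\|f\|_0-\frac k2\|q\|_{k-1}^2\le\frac12\|f\|_0^2-\frac12\|q\|_1^2 .
\]
Integrate this against $\frac\beta2\mu(dy)$. Finally $|(vf',f)_k|\le C\|f\|_k^2$ by Leibniz's
rule: in $\int(vf')^{(j)}f^{(j)}$, the only term with $j+1$ derivatives of $f$ is
$\int vf^{(j+1)}f^{(j)}=-\frac12\int v'(f^{(j)})^2$.
\end{proof}

\subsection{The backward evolution}

\begin{Proposition}\label{prop:back}
For every $g\in H_2$ there is $f\in C([0,T],H_2)$, depending linearly on $g$, such that
$f_t=g+\int_t^TL_sf_s\,ds$ in $H_0$. The derivative $f''_s(y)$ exists $\mm$-almost everywhere,
and
\begin{equation}\label{eq:back}
\sup_{s\le T}\|f_s\|_2^2+\int f''_s(y)^2\,d\mm\le C\|g\|_2^2 .
\end{equation}
If $g\in H_7$, then $\sup_s\|f_s\|_7\le C\|g\|_7$ and $f$ is of class $C^{1,2}$.
\end{Proposition}

\begin{proof}
We use Galerkin's method. Let $P_n$ be the Fourier projection on $\{|\xi|\le n\}$, which is
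orthogonal in every $H_k$. The operators $P_nL_s$ are bounded on $P_nH_0$ and strongly
continuous in $s$. So the linear differential equation
\[ \partial_sf^n_s=-P_nL_sf^n_s,\qquad f^n_T=P_ng \]
has a solution in $P_nH_0$. We have $-\frac d{ds}\|f^n_s\|_k^2=2(L_sf^n_s,f^n_s)_k$. By
\eqref{eq:energy} and Gronwall's lemma,
\begin{equation}\label{eq:gal}
\sup_s\|f^n_s\|_k^2+\int\|D_yf^n_s\|_1^2\,d\mm\le C\|g\|_k^2,\qquad k=2,7 .
\end{equation}
Suppose that $g\in H_7$. Then $h^n_s:=\partial_sf^n_s+L_sf^n_s=(1-P_n)L_sf^n_s$ satisfies
$\|h^n_s\|_2\le n^{-3}\|L_sf^n_s\|_5\le Cn^{-3}\|g\|_7$. For $F=f^n-f^{n'}$, \eqref{eq:energy}
gives
\[ -\frac d{ds}\|F_s\|_2^2\le C\|F_s\|_2^2+\|h^n_s-h^{n'}_s\|_2^2 , \]
so $(f^n)$ is a Cauchy sequence in $C([0,T],H_2)$. By \eqref{eq:gal} with $k=2$ and density,
this remains true for every $g\in H_2$.

The limit $f$ solves the equation, by \eqref{eq:bounded} with $k=0$. It inherits
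\eqref{eq:gal}, by lower semicontinuity of the norms and Fatou's lemma. Together with
\eqref{eq:trace}, this proves \eqref{eq:back}. If $g\in H_7$, then $f$ is bounded in $H_7$ and
continuous in $H_2$, hence continuous in $H_4$. So $\partial_sf$ is continuous in $H_2$, and
$f\in C^{1,2}$.
\end{proof}

\section{Gaussian limit of the fluctuation process}\label{sec:gauss}

\subsection{The fundamental estimate}

We first translate assumption (iii) into a Sobolev bound.

\begin{Lemma}\label{lem:init}
$\E\big[\mathbf 1_{\Omega_0}\|Y^N_0\|_{-2}^2\big]\le C$.
\end{Lemma}

\begin{proof}
On $\Omega_0$, $Y^N_0$ is supported in $[-R_0,R_0]$, since $X_0$ is by (i) and (ii). Let
$a=R_0+1$ and $\nu=(x^2-a^2)Y^N_0$. Given $\xi\in\R$, let $b=(1+|\xi|)^{-1}$, and let $\Gamma$ be
the ellipse $z=a\cos\theta+\II b\sin\theta$. By Cauchy's formula, on $\Omega_0$,
\[
\hat\nu(\xi)=\frac1{2\pi\II}\oint_\Gamma(z^2-a^2)\,e^{-\II\xi z}
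\Big\la Y^N_0,\frac1{z-\cdot}\Big\ra\,dz .
\]
On $\Gamma$ we have $|e^{-\II\xi z}|\le e$, $|z^2-a^2|\le C|\sin\theta|$ and
$|\operatorname{Im}z|=b|\sin\theta|$. So (iii) and Minkowski's inequality give
$\E[\mathbf 1_{\Omega_0}|\hat\nu(\xi)|^2]\le C(1+|\xi|)^2$, whence
$\E[\mathbf 1_{\Omega_0}\|\nu\|_{-2}^2]\le C$. On $\Omega_0$, $Y^N_0$ is the product of $\nu$ by
a fixed function in $C^\infty_c$, and this multiplication is bounded on $H_{-2}$.
\end{proof}

\begin{Lemma}[fundamental estimate]\label{lem:fund}
For all $N$, $t\le T$ and $A>0$,
\[
\E\|Y^N_t\|_{-2}^2\le C,\qquad
\PP\Big[\tau>T,\ \sup_{s\le T}\|Y^N_s\|_{-2}>A\Big]\le CA^{-2}.
\]
\end{Lemma}

\begin{proof}
We write $Y$ for $Y^N$ in this proof. Let
\[
\ell_s(f):=\la Y_s,L^{\mu_s}f\ra+\gamma\la X^N_s,f''\ra,\qquad
\psi_s:=(1-\partial_x^2)^{-2}Y_s .
\]
Then $\|\psi_s\|_2=\|Y_s\|_{-2}$. Since $|\hat Y_s|\le2N$, the functions $\psi_s'$ and
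$\psi_s''$ are bounded and uniformly continuous.

\emph{It\^o's formula for the norm.} Let $e_\xi(x)=e^{-\II\xi x}$. By \eqref{eq:Ito} and
\eqref{eq:bounded},
\[
|\hat Y_{t\wedge\tau}(\xi)|^2-\int_0^{t\wedge\tau}
\Big(2\operatorname{Re}\big[\overline{\hat Y_s(\xi)}\,\ell_s(e_\xi)\big]+\xi^2\Big)ds
\]
is a continuous martingale on $[0,T]$, bounded by $1+\xi^2$ times a constant depending on
$N$. Integrate it against $w(\xi)\,d\xi$, where $w(\xi)=\frac1{2\pi}(1+\xi^2)^{-2}$. We have
$\int\overline{\hat Y_s(\xi)}\,e_\xi\,w\,d\xi=\psi_s$ and $\int\xi^2w\,d\xi=\frac14$. By Fubini's
theorem,
\begin{equation}\label{eq:norm}
\|Y_{t\wedge\tau}\|_{-2}^2-\int_0^{t\wedge\tau}\Big(2\ell_s(\psi_s)+\frac14\Big)ds
\quad\text{is a continuous martingale.}
\end{equation}

\emph{The drift.} Fix $s$ and omit it from the notation. Let $Y^\eps$ and $\psi^\eps$ be the
convolutions of $Y$ and $\psi$ with a standard mollifier. By \eqref{eq:energy} with $k=2$ and
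\eqref{eq:trace},
\[
\la Y^\eps,L^\mu\psi^\eps\ra=(L^\mu\psi^\eps,\psi^\eps)_2
\le C\|Y\|_{-2}^2-\frac\beta2\big\la\mu,((\psi^\eps)'')^2\big\ra .
\]
As $\eps\to0$, $Y^\eps\to Y$ weakly with bounded total variation, while
$(\psi^\eps)''\to\psi''$ and $L^\mu\psi^\eps\to L^\mu\psi$ uniformly. So the inequality between
the outer terms holds for $Y$ and $\psi$. Since $X^N\le2\mu$, the dissipation absorbs the
remaining term of $\ell$:
\[
\ell(\psi)\le C\|Y\|_{-2}^2+\Big\la\mu,\,2|\gamma|\,|\psi''|-\frac\beta2(\psi'')^2\Big\ra
\le C\|Y\|_{-2}^2+\frac{2\gamma^2}\beta .
\]

\emph{Conclusion.} By \eqref{eq:norm}, for $C$ large enough,
$e^{-Ct}\,\mathbf 1_{\Omega_0}(1+\|Y_{t\wedge\tau}\|_{-2}^2)$ is a nonnegative continuous
supermartingale. Its initial expectation is bounded by Lemma \ref{lem:init}. The maximal
inequality gives the second claim. For the first, note that $\|\delta_x\|_{-2}=\frac12$, so
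$\|Y_t\|_{-2}\le N$. The event $\{\tau\le T\}$ therefore contributes at most $CN^2e^{-cN}$.
\end{proof}

\subsection{Proof of the Main Theorem}

\emph{Step 1: tightness.} The set $K_A$ of distributions supported in $[-R,R]$ with
$H_{-2}$-norm at most $A$ is compact in $H_{-3}$, by Rellich's theorem. With probability at
least $1-CA^{-2}-Ce^{-cN}$, we have $\tau>T$ and $Y^N_t\in K_A$ for all $t\le T$.

Let $f\in C^\infty_c$. On this event, the drift of $\la Y^N_t,f\ra$ in \eqref{eq:Ito} is at most
$C(1+A)\|f\|_4$ in absolute value, by \eqref{eq:bounded}. The bracket of the martingale part
grows at rate at most $\|f'\|_\infty^2$, so this part is tight by Kolmogorov's criterion.
Hence $\la Y^N,f\ra$ is tight in $C([0,T],\R)$. Countably many such functionals separate the
points of the compact set $K_A$, and thus define its topology. By the Arzel\`a--Ascoli
theorem, $(Y^N)$ is tight in $C([0,T],H_{-3})$. (This is the argument of Jakubowski's
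criterion \cite{Jak}.)

Let $Y$ be a limit point. By \eqref{eq:tau}, $Y_t$ is supported in $[-R,R]$. Since
$\|\cdot\|_{-2}$ is lower semicontinuous on $H_{-3}$, Lemma \ref{lem:fund} gives
$\E\|Y_t\|_{-2}^2\le C$.

\medskip\noindent\emph{Step 2: smooth test functions.} For $g\in H_2$, let $f$ be given by
Proposition \ref{prop:back}. For a path $\zeta$, set
\[
\Theta_s(\zeta):=\exp\Big(\II\la\zeta_s,f_s\ra
+\int_s^T\big\la X_r,\II\gamma f''_r-\tfrac12(f'_r)^2\big\ra\,dr\Big),\qquad|\Theta_s|\le1 .
\]
We claim that
\begin{equation}\label{eq:claim}
\E\,\big|\E[\Theta_T(Y^N)\,|\,\mathcal F^N_t]-\Theta_t(Y^N)\big|\longrightarrow0,\qquad
\E[\Theta_T(Y)\,|\,\mathcal F_t]=\Theta_t(Y).
\end{equation}
Assume first that $g\in H_7$. Then $f$ is a deterministic $C^{1,2}$ function, and
\[
\partial_sf_s+L^{\mu_s}f_s=(L^{\mu_s}-L_s)f_s=\frac\beta{4N}\int D_yf_s\,Y^N_s(dy).
\]
By \eqref{eq:Ito}, up to time $\tau$, the drift of $\Theta_s(Y^N)$ is
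$N^{-1}\Theta_s(Y^N)\,\mathcal R_s$, where
\[
\mathcal R_s=\frac{\II\beta}4\iint D_yf_s(x)\,Y^N_s(dx)Y^N_s(dy)
+\big\la Y^N_s,\II\gamma f''_s-\tfrac12(f'_s)^2\big\ra .
\]
For $s<\tau$, $Y^N_s$ is supported in $[-R,R]$, so
$|\la Y^N_s,h\ra|\le C\|Y^N_s\|_{-2}\max_{j\le2}\|h^{(j)}\|_\infty$. By \eqref{eq:D},
$|\partial_x^i\partial_y^jD_yf_s(x)|\le\|f_s^{(i+j+2)}\|_\infty\le C\|g\|_7$ for $i,j\le2$.
Applying the first bound in $x$ and then in $y$, we get
$|\mathcal R_s|\le C_g(1+\|Y^N_s\|_{-2}^2)$. By Lemma \ref{lem:fund}, the first expression in
\eqref{eq:claim} is therefore at most $C_g/N+4\,\PP[\tau\le T]$, which tends to $0$.

Consequently $\E[\Phi(Y^N)(\Theta_T-\Theta_t)(Y^N)]\to0$ for every bounded continuous
functional $\Phi$ of the path up to time $t$. Since $f_s\in H_3$, each $\Theta_s$ is continuous
on $C([0,T],H_{-3})$. Passing to the limit gives the second half of \eqref{eq:claim}.

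\medskip\noindent\emph{Step 3: general test functions.} Let $g^n\in H_7$ converge to $g$ in
$H_2$, and let $\Theta^n$ be the corresponding functionals. By \eqref{eq:back}, the solutions
converge in $C([0,T],H_2)$, and their second derivatives converge in $L^2(\mm)$. So
\[ |\Theta^n_s(\zeta)-\Theta_s(\zeta)|\le\eps_n(1+\|\zeta_s\|_{-2}),\qquad\eps_n\to0 . \]
The bounds on $\E\|Y^N_s\|_{-2}^2$ and $\E\|Y_s\|_{-2}^2$ now extend \eqref{eq:claim} to all
$g\in H_2$.

Given $f_T\in H_2^{\loc}$, choose $g\in H_2$ equal to $f_T$ on $I_{R+1}$. By Lemma
\ref{lem:cutoff}, \eqref{eq:asym} has a unique solution, and on $[-R-1,R+1]$ it coincides with
the function $f$ used above. The measures $X_s$, the distributions $Y_s$ and, on
$\{\tau>T\}$, the measures $Y^N_s$ are supported in $[-R,R]$. So \eqref{eq:claim} is part 2 of
the theorem.

\medskip\noindent\emph{Step 4: the law of the limit.} Steps 2 and 3 apply with any earlier
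horizon in place of $T$. Let $0=t_0<t_1<\dots<t_n=T$ and $g_0,\dots,g_n\in H_2$. Define $F$
backwards in time, starting from $F_{T+}=0$: at each $t_j$ put $F_{t_j}=F_{t_j+}+g_j$, and on
$(t_{j-1},t_j]$ let $F$ be the solution from Proposition \ref{prop:back} with this terminal
value. Conditioning successively on $\mathcal F_{t_{n-1}},\dots,\mathcal F_{t_0}$, we obtain
\[
\E\,e^{\II\sum_j\la Y_{t_j},g_j\ra}=\E\big[e^{\II\la Y_0,F_0\ra}\big]\,
\exp\Big(\II\gamma\int_0^T\la X_s,F''_s\ra\,ds-\frac12\int_0^T\la X_s,(F'_s)^2\ra\,ds\Big).
\]
So the law of $Y_0$ determines the finite-dimensional distributions of $Y$, and hence its law.
Moreover $F$ is linear in $(g_0,\dots,g_n)$, so the right-hand side is a Gaussian
characteristic function whenever $Y_0$ is Gaussian. If $Y^N_0$ converges in law, then all limit
points have the same law, and by tightness $Y^N$ converges. This proves part 1. \hfill$\Box$

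\section{Exponential bound for the support of the measure}\label{sec:support}

Bounds of this kind are known \cite{And,HuaLan,Unt}. We give a direct proof. It uses the
classical monotonicity of the repulsion (see \cite{CepLep} and \cite[Lemma 4.3.6]{And}) to
compare the particles with an explicit deterministic barrier.

\begin{Lemma}\label{lem:support}
The bounds \eqref{eq:tau} hold.
\end{Lemma}

\begin{proof}
Work on $\Omega_0$, and label the particles in decreasing order. Let
\[
\eta^k_t:=R_0+1+\kappa t-\sqrt{k/N},\qquad u^k:=\lambda^k-\eta^k,\qquad
S_t:=\sum_k(u^k_t)_+^2 .
\]
Since $\eta^k_t\ge R_0$, we have $S_0=0$. The repulsion within the barrier is bounded above:
\[
\frac1N\sum_{l\ne k}\frac1{\eta^k-\eta^l}
=\frac1{\sqrt N}\sum_{l\ne k}\Big(\frac1{\sqrt l+\sqrt k}+\frac{2\sqrt k}{l-k}\Big)
\le\frac1{\sqrt N}\Big(\sum_{l=1}^N\frac1{\sqrt l}+2\sum_{j=k}^N\frac{\sqrt k}j\Big)\le6 .
\]
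If $u^k>0$, then $\lambda^k>0$, so $-V'(\lambda^k)\le|V'(0)|$ by convexity. By the choice of
$\kappa$, the drift of $u^k$ is then at most
\[
\frac\beta{2N}\sum_{l\ne k}\Big(\frac1{\lambda^k-\lambda^l}-\frac1{\eta^k-\eta^l}\Big)
=-\sum_{l\ne k}a_{kl}(u^k-u^l),\qquad
a_{kl}:=\frac{\beta}{2N(\lambda^k-\lambda^l)(\eta^k-\eta^l)} .
\]
The $a_{kl}$ are positive and symmetric, so
\[
\sum_ku^k_+\sum_{l\ne k}a_{kl}(u^k-u^l)=\sum_{k<l}a_{kl}(u^k_+-u^l_+)(u^k-u^l)\ge0 .
\]
It\^o's formula applies to $u\mapsto u_+^2$, whose derivative is Lipschitz. It gives
$S_t\le t+M_t$, where $M$ is a continuous local martingale with $M_0=0$ and
$d\la M\ra_t=\frac4NS_t\,dt$. If $S$ first reaches $T+1$ at a time $\sigma\le T$, then
$M_\sigma\ge1$ and $\la M\ra_\sigma\le4T(T+1)/N$. By the exponential martingale inequality,
this has probability at most $e^{-N/(8T(T+1))}$. Otherwise
$\lambda^1_t<\eta^1_t+\sqrt{T+1}<R$ for all $t\le T$.

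The reflection $x\mapsto-x$ gives the lower bound, and (i) bounds the probability of the
complement of $\Omega_0$. The support of $X_t$ is in $[-R,R]$ because $X^N_t\to X_t$ in
probability.
\end{proof}

\section{Appendix. Removing the cut-off}

This appendix serves only to identify the function of Proposition \ref{prop:back} with the
solution of \eqref{eq:asym} on the whole line. Note that \eqref{eq:asym} makes sense on any
interval containing $[-R,R]$, since the $X_s$ are supported there.

\begin{Lemma}\label{lem:cutoff}
For $f_T\in H_2^{\loc}$, equation \eqref{eq:asym} has a unique solution in
$C([0,T],H_2^{\loc})$. If $r\ge R+1$, any solution in $C([0,T],H_2(I_r))$ with terminal value
$f_T|_{I_r}$ coincides with it on $[-r,r]$.
\end{Lemma}

\begin{proof}
It suffices to show that a solution $f\in C([0,T],H_2(I_r))$ with $f_T=0$ vanishes on $[-r,r]$.
Indeed, Proposition \ref{prop:back}, applied with $v=V'$ and $g=f_T$ on $I_r$, gives a solution
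on each $I_r$. The restrictions of these solutions to $[-r,r]$ are then consistent, and they
define the unique global solution.

Let $\omega$ be smooth and nonincreasing, equal to $1$ on $(-\infty,r]$ and to $0$ on
$[r+1,\infty)$. Put $\omega_s(x)=\omega(|x|-\kappa s)$, $u=f'_s$ and
$\mathcal E(s)=\int\omega_su^2$. Since $f\in C^1([0,T],L^2(I_r))$,
\[
\mathcal E'(s)=\kappa\int|\omega_s'|u^2+2\int(\omega_su)'\,\mathcal L^{X_s}f_s .
\]
For $|y|\le R$ and $q=D_yf_s$, we have $u=u(y)+(x-y)q$. Integration by parts (for smooth $u$,
then by density) gives
\begin{align*}
-2\int(\omega_su)'\,V'u&=\int(\omega_sV''-\omega_s'V')\,u^2\ \ge\ -|V'(0)|\int|\omega_s'|u^2,\\
2\int(\omega_su)'\,q&=\int\omega_sq^2+\int\omega_s'\,\frac{u^2-u(y)^2}{x-y}\ \ge\
-\int|\omega_s'|u^2 .
\end{align*}
The first inequality uses the convexity of $V$. The second uses that $|x-y|\ge1$ and
$\omega_s'(x)/(x-y)\le0$ on the support of $\omega_s'$. Since $\kappa\ge|V'(0)|+\beta/2$, we get
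$\mathcal E'\ge0$. As $\mathcal E\ge0$ and $\mathcal E(T)=0$, $\mathcal E$ vanishes identically.
So $f'_s=0$ on $[-r,r]$. By \eqref{eq:asym}, $\partial_sf_s=0$ there, and hence $f_s=0$.
\end{proof}

\end{document}
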